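\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{definition}{Definition}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\title{Global Classical Solutions to the Degenerate Compressible Navier--Stokes Equations with Large, Locally Almost Symmetric Initial Data}
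\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations with $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$, $P=\rho^\gamma$ and positive far-field density. The recent global regularity theorems for large data assume that the flow is exactly symmetric about one center. We replace this by a local and approximate hypothesis. For every $A$ there is $\delta>0$ such that data of size $A$ generate a global classical solution if, on each ball of radius $1/\delta$, they lie within $\delta$ of some symmetric state. This state and its center may change from ball to ball. The result holds for $\frac12\le\alpha\le1$, $\gamma\ge1$ in $\R^2$, for $\frac23\le\alpha\le1$, $1\le\gamma\le6\alpha-3$ in $\R^3$, and for $\frac23\le\alpha\le1$ and all $\gamma\ge1$ in $\R^2\times\T$. The density stays between two positive constants and the solution decays at an algebraic rate. Admissible data include superpositions of any number of well separated large symmetric flows, and, for $\alpha<1$, all planar data of size $A$ that are invariant under a sufficiently large finite rotation group.
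\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be $\R^2$, $\R^3$ or $\R^2\times\T$, where $\T$ is a circle of fixed length, and let $N=\dim\Omega$. The density $\rho$ and velocity $\bu$ of a barotropic viscous gas in $\Omega$ satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho\bu)=0,\\
(\rho\bu)_t+\div(\rho\bu\otimes\bu)+\na P=\div(\mu\,\mathbb D\bu)+\na(\lambda\div\bu),
\end{cases}
\end{equation}
where $\mathbb D\bu$ is the symmetric part of $\na\bu$. We take
\[
P=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \lambda=(\alpha-1)\rho^\alpha,
\]
so that the Bresch--Desjardins (BD) relation $\lambda=\rho\mu'-\mu$ holds. The physical condition $\mu+N\lambda\ge0$ means $\alpha\ge\frac{N-1}N$. We prescribe
\begin{equation}\label{data}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad (\rho,\bu)\to(1,0)\quad\text{as }|x|\to\infty .
\end{equation}
Any other positive far-field density reduces to this one by scaling.

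The BD entropy \cite{BD} controls a derivative of the density. It leads to global weak solutions for general large data \cite{LX,VY,BVY}. Large classical solutions have been constructed under spherical symmetry. Zhang \cite{Z} and Huang--Meng--Zhang \cite{HMZ} treated balls. Lei \cite{Lei} treated $\R^2$ for $0.54369<\alpha<1$, $\gamma>1$, and $\R^3$ for $0.67661<\alpha<1$, $1<\gamma<6\alpha-3$.

These ranges were enlarged by Chen--Zhang--Zhu \cite{CZZ} and by Lei--Liang \cite{LL}; the latter also allow $\gamma$ to exceed $6\alpha-3$ by an amount depending on the data. Huang--Meng \cite{HM} reached all $\frac{N-1}{N}<\alpha\le1$ in a ball. In the whole space, K.~Li \cite{Li} and Li--Wu \cite{LW} cover $\frac{N-1}N\le\alpha\le1$ and $\gamma\ge1$, with $\gamma\le6\alpha-3$ when $N=3$, as well as viscosities outside the BD relation. Huang--Lei--Meng \cite{HLM} allowed swirl in a disk.

All these theorems on classical solutions concern exactly symmetric flows, and their proofs take place in one space variable. Global classical solutions without symmetry are known under smallness conditions on all or part of the data, or for large density; see the introductions of \cite{Li,LW}. The extension of the large-data theory to nonradial flows is among the open problems listed in \cite{Li}. We show that the theory persists for a class of data which need have no symmetry, and need not be close to any single symmetric state.

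Throughout the paper we assume
\begin{equation}\label{range}
\frac{N-1}{N}\le\alpha\le1,\qquad \gamma\ge1,\qquad\text{and}\quad \gamma\le6\alpha-3\ \text{ if }\Omega=\R^3 .
\end{equation}
We write $U=(\rho-1,\bu)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. For $A\ge1$ let
\[
\cX_A=\{(\rho_0,\bu_0):\ \rho_0\ge A^{-1},\ \|(\rho_0-1,\bu_0)\|_{H^3}\le A\}.
\]
A \emph{solution on $[0,T]$} is a solution of \eqref{ns}--\eqref{data} with
\begin{equation}\label{class}
\inf\rho>0,\qquad U\in C([0,T];H^3),\qquad \bu\in L^2(0,T;H^4).
\end{equation}
By the equations, $\rho_t\in C([0,T];H^2)$ and $\bu_t\in C([0,T];H^1)$. By interior Schauder estimates, such a solution is classical for $t>0$.

\begin{definition}
Let $\mathcal G=SO(N)$ if $\alpha<1$ and $\mathcal G=O(N)$ if $\alpha=1$. A continuous pair $(\rho,\bu)$ on $\R^N$ is \emph{symmetric} if there is a center $a\in\R^N$ with
\[
\rho(a+Qy)=\rho(a+y),\qquad \bu(a+Qy)=Q\bu(a+y)\qquad(y\in\R^N,\ Q\in\mathcal G).
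\]
A continuous pair on $\R^2\times\T$ is \emph{symmetric} if it is independent of $x_3$ and $(\rho,u^1,u^2)$ is symmetric on $\R^2$.

A pair $(\rho_0,\bu_0)$ is \emph{locally $\delta$-symmetric} if for every $x_0\in\Omega$ there is a symmetric pair $(\rho_*,\bu_*)$, which may depend on $x_0$, such that
\[
|(\rho_0,\bu_0)-(\rho_*,\bu_*)|\le\delta\quad\text{on the ball }B(x_0,1/\delta).
\]
\end{definition}

Thus in $\R^3$ symmetric means spherically symmetric. In $\R^2$ swirl is allowed when $\alpha<1$. In $\R^2\times\T$ the component $u^3(x_1,x_2)$ is arbitrary.

\begin{theorem}\label{th1}
Assume \eqref{range}. For every $A\ge1$ there are $\delta>0$ and $C$, depending only on $A,\alpha,\gamma,\Omega$, with the following property. If $(\rho_0,\bu_0)\in\cX_A$ is locally $\delta$-symmetric, then \eqref{ns}--\eqref{data} has a unique global solution, satisfying \eqref{class} for every $T$. For all $t\ge0$,
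\begin{gather}
C^{-1}\le\rho(x,t)\le C,\label{th1a}\\
\|U(t)\|_2+(1+t)^{1/4}\|U(t)\|_\infty+(1+t)^{1/2}\|\na U(t)\|_{H^2}\le C.\label{th1b}
\end{gather}
\end{theorem}

The next two theorems give concrete classes of admissible data.

\begin{theorem}\label{th2}
Assume \eqref{range}. Let $A\ge1$, let $(\rho^i,\bu^i)\in\cX_A$, $1\le i\le J$, be symmetric, and put $U^i=(\rho^i-1,\bu^i)$. There are $R,\ep>0$ such that all data of the form
\[
U_0=\sum_{i=1}^JU^i(\cdot-a_i)+W,\qquad |a_i-a_j|\ge R\ \ (i\ne j),\qquad \|W\|_{H^3}\le A,\quad\|W\|_\infty\le\ep,
\]
generate a unique global solution. It satisfies \eqref{th1a}--\eqref{th1b}, with $C$ depending also on $J$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\Omega=\R^2$, $\frac12\le\alpha<1$ and $\gamma\ge1$. For every $A\ge1$ there is $m_0$ such that the conclusion of Theorem \ref{th1} holds for all data in $\cX_A$ that are invariant under the rotation by $2\pi/m$ for some integer $m\ge m_0$. This remains true for $\alpha=1$ if the data are also invariant under a reflection in a line through the center of rotation.
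\end{theorem}

\begin{remark}
Symmetric data are locally $\delta$-symmetric for every $\delta$. Hence Theorem \ref{th1} contains the global existence statements of \cite[Theorems 1.1 and 1.2]{Lei}, and those of \cite{Li,LW} for power-law BD viscosities in the whole space. The new content is the passage to non-symmetric data. In particular, the data with global solutions contain an $H^3$-neighborhood of the symmetric ones, whose radius is uniform on each $\cX_A$. In $\R^2\times\T$ one obtains large, fully three-dimensional flows with no upper bound on $\gamma$.
\end{remark}

\begin{remark}
We do not prove global regularity for all data in $\cX_A$, and we do not treat $\gamma>6\alpha-3$ in $\R^3$ or domains with boundary. The number $\delta$ comes from a compactness argument and is not explicit. The condition $\gamma\le6\alpha-3$ is used only for the symmetric flows of Section \ref{sec3}.
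\end{remark}

We now describe the proof. It is organized around
\[
\cN(x,t)=\max\{\rho,\ \rho^{-1},\ |\na\rho|,\ |\bu|\}(x,t).
\]
First, symmetric solutions satisfy $\cN\le B$, where $B$ depends on the data only through $A$ and is independent of time. We need both kinds of uniformity. Since \cite{LW} does not claim uniformity over bounded sets of data and \cite{HLM} concerns a disk, we give a direct proof by barriers. Comparison arguments for the velocity and the effective velocity appear in \cite{HM,Li,LW}. In particular, the constant lower barrier of Lemma \ref{lower} is that of \cite[Lemma 3.2]{HM}, and Lemma \ref{ext} is close to \cite[Lemma 2.2]{LW}.

Second, any solution, symmetric or not, obeys the decay estimate \eqref{th1b} for as long as $\cN\le B+1$. The proof uses an energy functional of Matsumura--Nishida type \cite{MN}. Consequently the first time at which $\cN$ reaches $B+1$, if there is one, is bounded in terms of $A$.

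Third, suppose that this happens for a sequence of data with $\delta\to0$. We translate the point where it happens to the origin and pass to a limit. The limit is a symmetric solution that violates $\cN\le B$. The use of decay to prove stability of large solutions is familiar from \cite{PRST,GIP} for incompressible flows and from \cite{HHW} for compressible flows with constant viscosities. The translation argument is in the spirit of concentration compactness \cite{Lions}.

Section \ref{sec2} collects standard facts. The three steps are carried out in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

Constants $c,C>0$ may depend on $A,\alpha,\gamma,\Omega$, but never on the length of the time interval. Set
\[
\mathbb S\bz=\mathbb D\bz+(\alpha-1)(\div\bz)I,\qquad
L\bz=\div\mathbb S\bz=\tfrac12\Delta\bz+(\alpha-\tfrac12)\na\div\bz,
\]
and let $\mathbb D^0\bz$ be the trace-free part of $\mathbb D\bz$. By \eqref{range} and integration by parts, for $\bz\in H^1$,
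\begin{equation}\label{korn}
\mathbb S\bz:\na\bz\ge|\mathbb D^0\bz|^2,\qquad
\|\mathbb D^0\bz\|_2^2=\tfrac12\|\na\bz\|_2^2+(\tfrac12-\tfrac1N)\|\div\bz\|_2^2 .
\end{equation}
We write $\phi=\rho^{\alpha-1}$ and $D_t=\p_t+\bu\cdot\na$.

Away from vacuum, \eqref{ns} is a symmetrizable hyperbolic--parabolic system. The classical local theory \cite{VH,K}, which is unchanged by a periodic variable, gives the following; see also \cite[Lemma 2.1]{Lei}.

\begin{lemma}\label{local}
For every $A$ there are $T_0>0$ and $A_1$ such that all data in $\cX_A$ have a solution on $[0,T_0]$ with $(\rho,\bu)(t)\in\cX_{A_1}$ for $0\le t\le T_0$.
\end{lemma}

\begin{lemma}\label{uniq}
Distributional solutions of \eqref{ns}--\eqref{data} with $\inf\rho>0$ and $U\in L^\infty(0,T;H^3)$ are unique. In particular, a solution with symmetric data remains symmetric, with the same center.
\end{lemma}

\begin{proof}
Let $(\hat\rho,\hat\bu)=(\rho_1-\rho_2,\bu_1-\bu_2)$ be the difference of two solutions. Then
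\begin{align*}
\hat\rho_t+\div(\hat\rho\bu_1)&=-\div(\rho_2\hat\bu),\\
\rho_1(\hat\bu_t+\bu_1\cdot\na\hat\bu)-\div(\mu_1\mathbb S\hat\bu)
&=-\hat\rho(\p_t\bu_2+\bu_2\cdot\na\bu_2)-\rho_1\hat\bu\cdot\na\bu_2\\
&\quad+\div((\mu_1-\mu_2)\mathbb S\bu_2)-\na(P_1-P_2).
\end{align*}
Here $U_1,U_2\in L^\infty W^{1,\infty}$ and $\p_t\bu_2\in L^\infty H^1\subset L^\infty L^3$. Testing with $\hat\rho$ and $\hat\bu$ and using \eqref{korn}, we get
\[
\frac d{dt}\int(\hat\rho^2+\rho_1|\hat\bu|^2)\,dx+c\|\na\hat\bu\|_2^2
\le C\|\hat\rho\|_2\|\hat\bu\|_{H^1}+C\|(\hat\rho,\hat\bu)\|_2^2,
\]
with constants depending on the two solutions. Gronwall's inequality gives uniqueness. The last assertion follows from the Euclidean invariance of \eqref{ns}. On $\R^2\times\T$ we also use that, for a solution independent of $x_3$, the triple $(\rho,u^1,u^2)$ solves \eqref{ns} in $\R^2$.
\end{proof}

On each of the three domains we have the Gagliardo--Nirenberg and Moser inequalities
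\begin{gather}
\|f\|_3^3\le C\|f\|_2^2\|\na f\|_2+C\|f\|_2^{3/2}\|\na f\|_2^{3/2},\label{gn}\\
\big\||\na^if|\,|\na^jg|\big\|_2\le C\|f\|_\infty\|g\|_{H^{i+j}}+C\|g\|_\infty\|f\|_{H^{i+j}}.\label{moser}
\end{gather}
For \eqref{gn} on $\R^2\times\T$, split $f$ into its mean in $x_3$ and the remainder, and use Poincar\'e's inequality for the latter.

The next lemma is the interior $W^{2,1}_p$ estimate for parabolic systems, with $p$ large, followed by the parabolic Sobolev embedding; see \cite{Sol} and \cite[Chapters II, IV and VII]{LSU}.

\begin{lemma}\label{parab}
Let $\bz\in W^{2,1}_2$ solve $\bz_t-aL\bz=\sum_ib_i\p_i\bz+\mathbf f$ in $B(x_0,1)\times(t_0-T_0,t_0)$, where $a>0$ is a uniformly continuous scalar and the $b_i$ are matrices. Suppose that $a$, $a^{-1}$, $|b_i|$, $|\mathbf f|$ and $|\bz|$ are at most $M$. Then $\|\na\bz(t_0)\|_{C^{1/4}(B(x_0,1/2))}$ is bounded in terms of $M$, $T_0$, $\alpha$ and the modulus of continuity of $a$.
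\end{lemma}

Finally we recall the energy and BD estimates, which need no symmetry. Put
\[
G(\rho)=\rho\int_1^\rho\frac{s^\gamma-1}{s^2}\,ds,\qquad \sigma=\frac{\gamma+\alpha-1}2,\qquad
\cD(t)=\int\big(\mu|\mathbb D^0\bu|^2+|\na\rho^\sigma|^2\big)\,dx .
\]
We have $\rho\le C(1+G)$, and $G\ge c$ when $|\rho-1|\ge\frac14$. On compact subsets of $(0,\infty)$, $G$ is comparable to $(\rho-1)^2$. For a solution, $\cD$ is continuous in time.

\begin{lemma}\label{energy}
Every solution on $[0,T]$ with data in $\cX_A$ satisfies
\begin{equation}\label{en}
\sup_{0\le t\le T}\int\big(\rho|\bu|^2+\rho^{2\alpha-3}|\na\rho|^2+G(\rho)\big)\,dx+\int_0^T\cD\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bw=\bu+\rho^{-1}\na\mu$ and $(\mathbb A\bu)_{ij}=\frac12(\p_ju^i-\p_iu^j)$. Adding the gradient of $\mu_t+\div(\mu\bu)+\lambda\div\bu=0$ to the momentum equation gives
\begin{equation}\label{bd}
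\rho D_t\bw+\na P=\div(\mu\mathbb A\bu).
\end{equation}
Test the momentum equation with $\bu$ and \eqref{bd} with $\bw$. Since $\mathbb A\bw=\mathbb A\bu$,
\[
\frac d{dt}\int\Big(\frac\rho2(|\bu|^2+|\bw|^2)+2G\Big)dx
+\int\Big(\mu\,\mathbb S\bu:\na\bu+\mu|\mathbb A\bu|^2+\frac{\alpha\gamma}{\sigma^2}|\na\rho^\sigma|^2\Big)dx=0 .
\]
Now use \eqref{korn} and $\rho|\bw-\bu|^2=\alpha^2\rho^{2\alpha-3}|\na\rho|^2$.
\end{proof}

\section{Upper and Lower Bounds of the Density for Symmetric Flows}\label{sec3}

\begin{proposition}\label{sym}
Assume \eqref{range}. There is $B=B(A,\alpha,\gamma,\Omega)$ such that every solution on $[0,T]$ with symmetric data in $\cX_A$ satisfies $\cN\le B$ on $\Omega\times[0,T]$.
\end{proposition}

On $\R^2\times\T$ the triple $(\rho,u^1,u^2)$ is a symmetric planar solution. The third component solves $\rho D_tu^3=\frac12\div(\mu\na u^3)$, so $\|u^3(t)\|_\infty\le\|u^3_0\|_\infty$. We may therefore assume in this section that $\Omega=\R^N$ and that the center is $0$.

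Let $n=N-1$ and $r=|x|$. Let $u$ and $v$ be the radial and angular components of $\bu$; thus $v=0$ if $n=2$ or $\alpha=1$. Put
\[
w=u+\alpha\rho^{\alpha-2}\rho_r,\qquad K=\frac\gamma\alpha\rho^{\gamma-\alpha}.
\]
Then $D_t=\p_t+u\p_r$ on radial functions, and \eqref{ns}, \eqref{bd} give
\begin{align}
D_tw&=K(u-w)+\frac{v^2}r,\label{eqw}\\
D_tu&=\alpha\phi\Big(u_r+\frac{nu}r\Big)_r+(w-u)\Big(\alpha u_r-n(1-\alpha)\frac ur-K\Big)+\frac{v^2}r,\label{equ}\\
D_tv&=\frac\phi2\Big(v_r+\frac vr\Big)_r+\frac{w-u}2\Big(v_r-\frac vr\Big)-\frac{uv}r .\label{eqv}
\end{align}
Moreover, $\cD$ is comparable to
\[
\int_0^\infty\Big(\mu\big(u_r-\tfrac ur\big)^2+\mu\big(v_r-\tfrac vr\big)^2+|\p_r\rho^\sigma|^2\Big)r^n\,dr,
\]
and the mass $\int_0^r\rho s^nds$ is constant along the particle paths $\dot r=u$.

By \eqref{class} and the one-dimensional Sobolev embedding, all terms in \eqref{eqw}--\eqref{eqv} are continuous for $r>0$, $0\le t\le T$. Uniformly on $[0,T]$, the functions $u,v$ are $O(r)$ as $r\to0$ and tend to $0$ as $r\to\infty$. Let $z$ be one of $\pm u$, $\pm v$, $v^2/r$, and let $F$ be a barrier with $\inf F>0$ and $z<F$ initially. If this inequality ever fails, there is a \emph{first contact point}, with $t>0$ and $0<r<\infty$, at which
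\[
z=F,\qquad z_r=F_r,\qquad z_{rr}\le F_{rr},\qquad z_t\ge F_t .
\]

Set $q=\gamma+1$ if $n=1$, and $q=2\alpha-1$ if $n=2$. By \eqref{range},
\begin{equation}\label{q}
\gamma+1-2\alpha\le2q,\qquad\text{with equality only if }n=2,\ \gamma=6\alpha-3 .
\end{equation}

\begin{lemma}\label{pt}
\textup{(a)} There is $R_0=R_0(A)\ge1$ such that $\frac12<\rho<2$ for $r\ge R_0$.

\textup{(b)} Where $\rho\ge2$ we have $r\rho^q\le C$ and, if $n=2$, also $r\rho^{2\sigma}\le C\cD$.

\textup{(c)} For each $a>0$ there are $\ep_a,C_a>0$ such that, at points with $r\ge a$,
\begin{align}
u^4+v^4&\le C_a(1+\cD)&&\text{if }\rho\ge a,\label{z4}\\
u^2+v^2&\le C_a\cD&&\text{if }\rho\ge a\ \text{ or }\ \cD\le\ep_a .\label{z2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{en}, the set $\{|\rho-1|\ge\frac14\}$ has volume at most $C$. Hence there is $\ell=\ell(A)$ such that each interval $[r,r+\ell]$ contains a point $r'$ with $|\rho(r')-1|<\frac14$. Let $\Theta(\rho)=\int_1^\rho s^{\alpha-3/2}ds$ and $I(r)=\int_r^{r+\ell}s^{-n}ds$. The Cauchy--Schwarz inequality gives
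\begin{equation}\label{osc}
|\Theta(\rho(r))-\Theta(\rho(r'))|^2\le CI(r),\qquad |\rho^\sigma(r)-\rho^\sigma(r')|^2\le C\cD\,I(r).
\end{equation}
Since $I(r)\to0$ as $r\to\infty$, (a) follows. If $n=2$, then $I(r)\le1/r$, which gives (b). If $n=1$ and $\rho\ge2$, then $r\le R_0$ and $\log\rho\le\Theta(\rho)\le C+C\sqrt{\log(1+\ell/r)}$, which again gives (b).

Let $z\in\{u,v\}$. On $[a,\infty)$ the function $\Theta(\rho)$ has $C^{1/2}$ seminorm at most $C_a$. So if $r\ge a$ and $\rho(r)\ge a$, then $\rho\ge a/2$ on an interval $[r,r+\ell_a]$ of fixed length. On this interval $\|z\|_{L^2(dr)}\le C_a$ and $\|z_r\|_{L^2(dr)}^2\le C_a(1+\cD)$. The inequality $\|z\|_{L^\infty}^2\le C_a\|z\|_{L^2}\|z\|_{H^1}$ proves \eqref{z4}.

If $\cD\le\ep_a$ with $\ep_a$ small, \eqref{osc} gives $\rho\ge\frac12$ on all of $[a,\infty)$. Then, for $r\ge a$,
\[
|z(r)|\le r\int_r^\infty\Big|z_s-\frac zs\Big|\frac{ds}s\le Cr^{(1-n)/2}\cD^{1/2}.
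\]
If instead $\cD>\ep_a$ and $\rho\ge a$, then \eqref{z2} follows from \eqref{z4}.
\end{proof}

\begin{lemma}\label{ext}
There is $R_2=R_2(A)>R_0$ such that $|u|+|v|+|w|\le C$ for $r\ge R_2$.
\end{lemma}

\begin{proof}
The mass in $\{r\le R_0\}$ is bounded by a constant for all times. By Lemma \ref{pt}(a), we can fix $R_1>R_0$ so that the mass in $\{r\le R_1\}$ always exceeds that constant. A particle path that meets $\{r\ge R_1\}$ therefore stays in $\{r>R_0\}$ at all times. Along it $c\le K\le C$, so \eqref{eqw}, \eqref{z4} and \eqref{en} give
\[
|w|\le\|w_0\|_\infty+C\int_0^te^{-c(t-s)}(1+\cD(s))\,ds\le C\qquad(r\ge R_1).
\]

On $r>R_1$ compare $\pm u$ and $\pm v$ simultaneously with
\[
F=F_0+C_1\int_0^t\cD\,ds+\frac1{r-R_1},\qquad F_0>1+\|\bu_0\|_\infty .
\]
Note that $|F_r|\le F^2$ and $F_{rr}\le2F^3$. Suppose that $z$ is the first of the four functions to touch $F$. At the contact point $|u|,|v|\le F$, so \eqref{equ} or \eqref{eqv} gives
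\[
C_1\cD\le z_t\le CF^3,
\]
with $C$ independent of $F_0$ and $C_1$. By \eqref{z4}, $F^4\le C(1+\cD)$ there. For $F_0$ large this implies $F^3\le C\cD$. This is a contradiction when $C_1$ is large. Take $R_2=R_1+1$.
\end{proof}

In the next three lemmas $\bar\rho\ge2$ is any upper bound for $\rho$ on $\Omega\times[0,T]$. Constants do not depend on $\bar\rho$.

\begin{lemma}\label{lower}
If $\alpha<1$, then $u,w\ge-C\bar\rho^{\,(\gamma-\alpha-q)_+}$. In particular, $u,w\ge-C$ when $n=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{pt}(b),
\begin{equation}\label{rK}
rK\le C\bar\rho^{\,(\gamma-\alpha-q)_+}\qquad(r\le R_2).
\end{equation}
Let $M=C_2\bar\rho^{\,(\gamma-\alpha-q)_+}$. Choose $C_2$ so large that $M$ exceeds $\|u_0\|_\infty$, $\|w_0\|_\infty$ and the bound in Lemma \ref{ext}, and that $n(1-\alpha)M\ge rK$ for $r\le R_2$. As long as $u\ge-M$, equation \eqref{eqw} gives $w\ge-M$. At a first contact point with $u=-M$ we have $r<R_2$, $w\ge u$ and $u_t\le0$. But \eqref{equ} gives
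\[
u_t\ge\frac{\alpha n\phi M}{r^2}+(w-u)\Big(\frac{n(1-\alpha)M}r-K\Big)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{swirl}
There is a function $\Lambda(t)\ge0$ with $v^2/r\le\Lambda(t)\le C$ and $\int_0^T\Lambda\,dt\le C$.
\end{lemma}

\begin{proof}
We may assume $n=1$ and $\alpha<1$. By Lemma \ref{lower}, $u,w\ge-M$ for a constant $M\ge1$. Define $\Lambda>0$ by
\[
\Lambda'+\frac M{R_0}\Lambda=C_3\cD,\qquad \Lambda(0)=1+\sup_{r>0}\frac{v_0^2}r\le C .
\]
By \eqref{en}, $\Lambda$ and its integral are bounded. Suppose that $v^2/r$ has a first contact with $\Lambda$. As \eqref{eqv} is linear in $v$, we may assume $v>0$ at that point. There $v_r=v/(2r)$ and $v_{rr}\le-v/(4r^2)$, so
\[
v_t\le-\Big(\frac{3\phi}{8r^2}+\frac{w+5u}{4r}\Big)v .
\]
Since $\Lambda'\le2vv_t/r$, we obtain
\begin{equation}\label{sw}
C_3\cD\le\Big(-\frac{3\phi}{4r^2}+\frac{3M}r+\frac M{R_0}\Big)\Lambda .
\end{equation}
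If $r\le R_0$ and $\phi\ge8Mr$, the right side is negative, which is impossible.

In every other case $r\ge c$ and $\rho\ge c$. This is clear if $r>R_0$. If $r\le R_0$ and $\phi<8Mr$, then $\rho\ge c$ because $\alpha<1$, and $r\ge c$ because Lemma \ref{pt}(b) gives $\phi\ge cr^{1/2}$. Now \eqref{z2} yields $0<\Lambda=v^2/r\le C\cD$, while \eqref{sw} yields $C_3\cD\le C\Lambda$. This is a contradiction when $C_3$ is large.
\end{proof}

At a positive maximum of $u$ the geometric term in \eqref{equ} has the wrong sign. We use an increasing barrier, with the exponent $b=n(1-\alpha)/\alpha$. The physical condition $\alpha\ge\frac{N-1}N$ says exactly that $b\le1$.

\begin{lemma}\label{upper}
Let $\alpha<1$. There are constants $C_4,c_4>0$ such that, with
\[
M=C_4\bar\rho^{\,(\gamma-1)/2},\qquad d=\frac{c_4\bar\rho^{\,\alpha-1}}M,\qquad F(r)=M\big(1+(r/d)^b\big),
\]
we have $-M\le u\le F(r)$ and $-M\le w\le F(R_2)+C$.
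\end{lemma}

\begin{proof}
By \eqref{q}, $(\gamma-\alpha-q)_+\le\frac{\gamma-1}2$. So we can choose $C_4$ such that $M$ exceeds $\|u_0\|_\infty$, $\|w_0\|_\infty$ and the bound in Lemma \ref{ext}, such that $u,w\ge-M$, and such that $rK\le M$ and $v^2\le M^2$ for $r\le R_2$. Here we used Lemmas \ref{lower} and \ref{swirl} and \eqref{rK}.

At a first contact point with $u=F$ we have $r<R_2$ and $u_t\ge0$. With $s=(r/d)^b$,
\[
u_r=\frac{bMs}r,\qquad \Big(u_r+\frac{nu}r\Big)_r\le-\frac{nM}{r^2}+(b+n)(b-1)\frac{Ms}{r^2}\le-\frac{nM}{r^2}.
\]
By the choice of $b$,
\[
\alpha u_r-n(1-\alpha)\frac ur-K=-n(1-\alpha)\frac Mr-K\in\Big[-\frac{2M}r,\,0\Big].
\]
Also $u-w\le2F$, $v^2\le MF$ and $uu_r=bsMF/r$. Hence \eqref{equ} gives
\[
u_t\le\frac Mr\Big(-\frac{\alpha n\phi}r+(5-bs)F\Big).
\]
This is negative if $bs\ge5$. If $bs<5$, then $5Fr\le C(b)Md=C(b)c_4\bar\rho^{\,\alpha-1}\le C(b)c_4\phi$, so it is again negative when $c_4$ is small. Thus $u<F$.

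Since $u<M$ for $r\ge R_2$, we have $u\le F(R_2)$ everywhere. By \eqref{eqw}, $w\le F(R_2)+\int_0^T\Lambda\,dt$.
\end{proof}

\begin{lemma}\label{dens}
If $\alpha<1$, then $\rho\le C$.
\end{lemma}

\begin{proof}
Let $\rho_{\max}=\sup_{\Omega\times[0,T]}\rho$, let $C_5$ be a large constant, and suppose $\rho_{\max}>C_5$. Fix any $\bar\rho\in[C_5,\rho_{\max}]$. Let $t_*$ be the first time at which $\rho$ takes the value $\bar\rho$, say at radius $r_*$. Apply Lemma \ref{upper} on $[0,t_*]$.

Here $d=c\bar\rho^{\,-(\gamma+1-2\alpha)/2}$. Lemma \ref{pt}(b) and \eqref{q} give $r_*\le C\bar\rho^{\,-q}\le Cd$. On $[r_*,r_*+d]$ we therefore have $\phi_r=\frac{1-\alpha}\alpha(u-w)\le CM$. At time $t_*$ it follows that $\phi\le\bar\rho^{\,\alpha-1}+CMd\le C\bar\rho^{\,\alpha-1}$ on this interval, that is,
\begin{equation}\label{core}
\rho(r,t_*)\ge c\bar\rho\qquad(r_*\le r\le r_*+d).
\end{equation}
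Lemma \ref{pt}(b) at $r=r_*+d$ now gives $d\bar\rho^{\,q}\le C$. If the inequality in \eqref{q} is strict, this bounds $\bar\rho$ and the proof is complete.

It remains to treat $n=2$, $\gamma=6\alpha-3$. Then
\[
d=c\bar\rho^{\,1-2\alpha},\qquad \tau:=d/M=c\bar\rho^{\,3-5\alpha},\qquad 2\sigma=7\alpha-4\ge\tfrac23,\qquad 5\alpha-3\ge\tfrac13 .
\]
For $C_5$ large, Lemma \ref{local} gives $t_*>T_0>\tau$. By \eqref{core}, the particle at radius $r_*+d$ at time $t_*$ encloses a mass of at least $c\bar\rho d^3$. Since $u\ge-M$, this particle lies in $\{r\le r_*+2d\}\subset\{r\le Cd\}$ throughout $[t_*-\tau,t_*]$. At these times Lemma \ref{pt}(b) gives
\[
c\bar\rho d^3\le\int_0^{Cd}\Big(2+\Big(\frac{C\cD}r\Big)^{\frac1{2\sigma}}\Big)r^2\,dr\le Cd^3\Big(1+\Big(\frac\cD d\Big)^{\frac1{2\sigma}}\Big).
\]
For $C_5$ large we conclude that $\cD\ge cd\bar\rho^{\,2\sigma}=c_5\bar\rho^{\,5\alpha-3}$ on a time interval of length $\tau$. In other words,
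\[
|\{t\in[0,T]:\cD(t)\ge s\}|\ge\frac cs\qquad\text{for }s=c_5\bar\rho^{\,5\alpha-3}.
\]
This holds for every $\bar\rho\in[C_5,\rho_{\max}]$. Integrating in $s$ gives $\int_0^T\cD\,dt\ge c\log(\rho_{\max}/C_5)$, and \eqref{en} bounds $\rho_{\max}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
Let $\alpha<1$. By Lemma \ref{dens} we may take $\bar\rho=C$, and then Lemmas \ref{ext}, \ref{swirl} and \ref{upper} give $|u|+|v|+|w|\le C$. Hence $|\phi_r|\le C$. Integrating inward from $R_0$ gives $\phi\le C$, that is, $\rho\ge c$. Finally $|\rho_r|=\alpha^{-1}\rho^{2-\alpha}|w-u|\le C$.

Let $\alpha=1$, so that $v=0$ and $\phi=1$. Compare $\pm u$ with $M(t)=M_0\exp(C_6\int_0^t\cD\,ds)$, where $M_0\ge1$ exceeds $\|u_0\|_\infty$, $\|w_0\|_\infty$ and the bound in Lemma \ref{ext}. Up to a first contact, \eqref{eqw} gives $|w|\le M$. At the contact point $r<R_2$, and \eqref{equ} gives
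\begin{equation}\label{one}
C_6\cD\le2K-\frac n{r^2}.
\end{equation}
In particular $2Kr^2\ge1$. We claim that $K\le C\cD$ at this point.

If $n=1$ or $\rho<2$, then $rK\le C$, so $r\ge c$ and $K\le C$. Since $|u|\ge1$, \eqref{z2} forces $\cD\ge c$, and the claim follows. If $n=2$ and $\rho\ge2$, then Lemma \ref{pt}(b) and $\gamma\le3$ give
\[
\cD\ge cr\rho^\gamma\ge cK^{-1/2}\rho^\gamma\ge c\rho^{(\gamma+1)/2}\ge cK .
\]
The claim contradicts \eqref{one} when $C_6$ is large. Thus $|u|+|w|\le C$, and so $|\p_r\log\rho|\le C$. Together with Lemma \ref{pt}(a), this bounds $\cN$.
\end{proof}

\section{Higher Order Estimates}\label{sec4}

No symmetry is assumed in this section.

\begin{proposition}\label{high}
Suppose that a solution on $[0,T]$ has data in $\cX_A$ and satisfies $\cN\le B'$ on $\Omega\times[0,T]$. Then \eqref{th1b} holds on $[0,T]$, with $C$ depending only on $A,B',\alpha,\gamma,\Omega$.
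\end{proposition}

We work under these hypotheses, and constants may now depend on $B'$. Put
\[
\eta=\int_1^\rho\frac{\sqrt{P'(s)}}s\,ds,\qquad \psi=\sqrt{P'(\rho)},\qquad V=(\eta,\bu).
\]
The system becomes
\begin{equation}\label{symm}
D_t\eta+\psi\div\bu=0,\qquad D_t\bu+\psi\na\eta=\phi L\bu+(\mathbb S\bu)\rho^{-1}\na\mu .
\end{equation}
Since $\cN\le B'$, every smooth function $a$ on $(0,\infty)$ satisfies
\begin{equation}\label{comp}
|\na a(\rho)|\le C|\na\eta|,\qquad\|\na a(\rho)\|_{H^j}\le C\|\na\eta\|_{H^j}\quad(j\le2).
\end{equation}
We use the quantities
\begin{gather*}
y=\|\na V\|_2^2,\qquad Z=\|\na^2\eta\|_{H^1}^2+\|\na^2\bu\|_{H^2}^2,\\
\cF=\|\na\bu\|_\infty\|\na V\|_{H^2}+\|\na V\|_\infty\big(\|\na\eta\|_{H^1}+\|\na\bu\|_{H^2}\big).
\end{gather*}

\begin{lemma}\label{h1}
We have $\|U\|_2+\|\na V\|_\infty\le C$ and $\int_0^Ty\,dt\le C$. Moreover, for every $\ep>0$,
\begin{equation}\label{lip}
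\|\na\bu\|_\infty^2\le\ep+C_\ep y .
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $\|U\|_2$ and $\int y\,dt$ follow from \eqref{en} and \eqref{korn}. Mollify the continuity equation in space at scale $h$. Since $\rho\bu$ and $\na\rho$ are bounded, $|\rho(x,t)-\rho(x,s)|\le Ch+C|t-s|/h$. So $\phi$ is uniformly Lipschitz in $x$ and uniformly $\frac12$-H\"older in $t$.

The second equation in \eqref{symm} is thus a linear system for $\bu$ as in Lemma \ref{parab}, with source $-\psi\na\eta$. We get $\|\na\bu(t)\|_{C^{1/4}(\Omega)}\le C$ for $t\ge T_0$. For $t\le T_0$ the same bound follows from Lemma \ref{local}. Averaging $\na\bu$ over small balls gives \eqref{lip}.
\end{proof}

\begin{lemma}\label{h2}
There is a function $\cE(t)$, comparable to $\|\na V\|_{H^2}^2$, such that
\begin{equation}\label{main}
\cE'+cZ\le C\cF^2+C\|\na V\|_3^3 .
\end{equation}
\end{lemma}

\begin{proof}
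Let $|\beta|\le2$, $\zeta=\p^\beta\eta$ and $\bz=\p^\beta\bu$. Then
\begin{equation}\label{diff}
D_t\na\zeta+\psi\na\div\bz=\mathbf f,\qquad D_t\bz+\psi\na\zeta-\phi L\bz=\mathbf g,
\end{equation}
where
\begin{align*}
\mathbf f&=-[\na\p^\beta,\bu\cdot\na]\eta-[\na\p^\beta,\psi]\div\bu,\\
\mathbf g&=-[\p^\beta,\bu\cdot\na]\bu-[\p^\beta,\psi]\na\eta+[\p^\beta,\phi]L\bu+\p^\beta\big((\mathbb S\bu)\rho^{-1}\na\mu\big).
\end{align*}
The first two terms of $\mathbf g$ have $L^2$ norm at most $C\|\na V\|_\infty\|\na V\|_{H^1}$. Every other term of $\mathbf f$ and $\mathbf g$ is a sum of products of components of $\na^i\na a(\rho)$ and $\na^j\na\bu$, with $i+j\le2$ and $a$ smooth. By \eqref{moser} and \eqref{comp},
\begin{equation}\label{fg}
\|\mathbf f\|_2+\|\mathbf g\|_2\le C\cF .
\end{equation}

Test \eqref{diff} with $\na\zeta$ and $-\Delta\bz$ respectively, and add. At the top order this is justified, as usual, by mollification and Friedrichs' commutator lemma. The terms containing $\psi$ combine to
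\[
\int\psi\na\zeta\cdot(\na\div\bz-\Delta\bz)\,dx=\sum_{i,j}\int\p_j\psi\,\p_i\zeta\,(\p_jz^i-\p_iz^j)\,dx .
\]
Since $\Delta\bz-\na\div\bz$ is divergence free and $\alpha\ge\frac12$,
\begin{align*}
\int\phi L\bz\cdot\Delta\bz\,dx
&=\int\frac\phi2|\Delta\bz|^2dx+(\alpha-\tfrac12)\int\Big(\phi|\na\div\bz|^2-\div\bz\,\na\phi\cdot(\Delta\bz-\na\div\bz)\Big)dx\\
&\ge c\|\na^2\bz\|_2^2-C\cF^2 .
\end{align*}
Therefore
\begin{equation}\label{e1}
\frac d{dt}\|\na\p^\beta V\|_2^2+c\|\na^2\bz\|_2^2\le C\cF^2+C\int\Big(|\na\bu||\na\p^\beta V|^2+|\na\eta||\na\bz||\na\zeta|+|\mathbf f||\na\zeta|\Big)dx .
\end{equation}
If $|\beta|\ge1$, the last integral is at most $C\cF Z^{1/2}$. If $\beta=0$, then $|\mathbf f|\le C|\na V|^2$ and it is at most $C\|\na V\|_3^3$.

For $1\le|\beta|\le2$, \eqref{diff} also gives
\begin{align*}
\frac d{dt}\int\bz\cdot\na\zeta\,dx+\int\psi|\na\zeta|^2dx
&=\int\big(\phi L\bz+\mathbf g+\bz\div\bu\big)\cdot\na\zeta\,dx\\
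&\quad+\int\big(\psi(\div\bz)^2+\bz\cdot\na\psi\,\div\bz+\bz\cdot\mathbf f\big)\,dx .
\end{align*}
We have $\int|\bz||\mathbf f|\,dx\le C\cF(Z^{1/2}+\cF)$. For $|\beta|=2$ this follows from \eqref{fg}. For $|\beta|=1$ it follows from $|\bz||\mathbf f|\le C|\na V|^2(|\na^2V|+|\na V|^2)$ and $\||\na V|^2\|_2\le\cF$. Hence
\begin{equation}\label{e2}
\frac d{dt}\int\bz\cdot\na\zeta\,dx+c\|\na\zeta\|_2^2\le C\|\na^2\bu\|_{H^2}^2+C\cF(Z^{1/2}+\cF).
\end{equation}
Define
\[
\cE=\sum_{|\beta|\le2}\|\na\p^\beta V\|_2^2+\kappa\sum_{1\le|\beta|\le2}\int\p^\beta\bu\cdot\na\p^\beta\eta\,dx .
\]
For a small constant $\kappa>0$, $\cE$ is comparable to $\|\na V\|_{H^2}^2$, and \eqref{e1}, \eqref{e2} and Young's inequality give \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
We estimate the right side of \eqref{main} in two ways.

First, $\cE\le C(y+Z)$, and interpolation gives $\|\na\eta\|_{H^1}^2+\|\na\bu\|_{H^2}^2\le\ep Z+C_\ep y$. By Lemma \ref{h1},
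\[
\cF^2+\|\na V\|_3^3\le C\ep Z+C_\ep y(1+\cE).
\]
Taking $\ep$ small, we get $\cE'+cZ\le Cy(1+\cE)$. Since $\int_0^Ty\,dt\le C$, Gronwall's inequality yields
\begin{equation}\label{bdd}
\sup_{[0,T]}\cE+\int_0^T\cE\,dt\le C .
\end{equation}

Second, $\cF\le C\cE$ by the Sobolev embedding. By \eqref{gn} and \eqref{bdd},
\[
\|\na V\|_3^3\le C\big(yZ^{1/2}+y^{3/4}Z^{3/4}\big)\le\ep Z+C_\ep(y^2+y^3)\le\ep Z+C_\ep\cE^2 .
\]
Hence $\cE'\le C\cE^2$. With \eqref{bdd} this gives $\cE(t)\le C\cE(s)$ for all $s\le t$. Integrating over $s\in[0,t]$, we find $t\,\cE(t)\le C$. By \eqref{comp} and \eqref{bdd}, $\|\na U(t)\|_{H^2}\le C(1+t)^{-1/2}$.

Finally, a ball of radius $R\ge1$ in $\Omega$ has volume at least $cR^2$. Averaging over such balls gives $\|U\|_\infty\le CR^{-1}\|U\|_2+CR\|\na U\|_\infty$. Take $R=(1+t)^{1/4}$.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{sec5}

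By Proposition \ref{high} and Lemma \ref{local}, a solution for which $\cN$ is bounded on the maximal interval of existence is global. In particular, symmetric data in $\cX_A$ have global solutions, and these satisfy $\cN\le B$ by Proposition \ref{sym}.

\begin{lemma}\label{closed}
If symmetric pairs converge locally uniformly to $(\rho,\bu)$ and $(\rho-1,\bu)\in L^2(\Omega)$, then $(\rho,\bu)$ is symmetric.
\end{lemma}

\begin{proof}
Independence of $x_3$ passes to the limit, so it suffices to treat $\Omega=\R^N$. Let $a_j$ be the centers. If they have a convergent subsequence, the symmetry passes to the limit.

Otherwise $|a_j|\to\infty$. Choose unit vectors $e_j\perp a_j$; along a subsequence $e_j\to e$. Let $Q_j$ be the rotation by the angle $1/|a_j|$ in the plane spanned by $a_j$ and $e_j$. With a suitable orientation, $Q_j\to I$ and $a_j+Q_j(x-a_j)\to x+e$ for every $x$. Hence $(\rho,\bu)(x+e)=(\rho,\bu)(x)$. A periodic function in $L^2(\R^N)$ vanishes, so $(\rho,\bu)=(1,0)$, which is symmetric.
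\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Enlarge the constant $B$ of Proposition \ref{sym} so that $B\ge2$ and $\cN(\cdot,0)\le B$ for all data in $\cX_A$. We claim that, for $\delta$ small, every solution with locally $\delta$-symmetric data in $\cX_A$ satisfies $\sup_x\cN(x,t)<B+1$ on its maximal interval. The theorem then follows from Proposition \ref{high} and Lemmas \ref{local} and \ref{uniq}.

Suppose that the claim fails for $\delta=1/j$, $j=1,2,\dots$. Let $U_j$ be corresponding solutions, with associated functions $\cN_j$. Let $T_j$ be the first time at which $\sup_x\cN_j=B+1$. Proposition \ref{high} with $B'=B+1$ gives
\[
\|U_j(t)\|_{H^3}\le C,\qquad\|U_j(t)\|_{W^{1,\infty}}\le C(1+t)^{-1/4}\qquad(0\le t\le T_j),
\]
with $C$ independent of $j$. If $T_j$ were large, the second bound would give $\cN_j(\cdot,T_j)\le2$. So the $T_j$ are bounded, and we may assume $T_j\to T_\infty<\infty$.

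Apply Lemma \ref{local} at time $T_j$. We obtain $T'>T_\infty$ such that, for large $j$, the $U_j$ exist on $[0,T']$, are bounded in $L^\infty(0,T';H^3)$, and have densities with a common positive lower bound. By the equations, $\p_tU_j$ is bounded in $L^\infty(0,T';H^1)$.

Choose $x_j$ with $\cN_j(x_j,T_j)\ge B+\frac12$. All hypotheses are translation invariant, so we may assume $x_j=0$. By the Aubin--Lions lemma, a subsequence converges in $C([0,T'];C^1_{\rm loc})$ to some $U_\infty\in L^\infty(0,T';H^3)$. The limit solves \eqref{ns}, its density has a positive lower bound, and
\begin{equation}\label{contra}
\cN_\infty(0,T_\infty)\ge B+\tfrac12 .
\end{equation}

The initial value of the limit lies in $\cX_A$ by weak lower semicontinuity. The $j$-th datum is within $1/j$ of a symmetric pair on $B(0,j)$. So the limiting datum is a locally uniform limit of symmetric pairs, and it is symmetric by Lemma \ref{closed}. By Lemma \ref{uniq}, $U_\infty$ coincides on $[0,T']$ with the global symmetric solution for this datum. Thus $\cN_\infty\le B$, contradicting \eqref{contra}.
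\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\delta$ be given by Theorem \ref{th1} for $A'=(J+1)A$, and put $\ep=J^{-1}\min\{\delta,\frac1{2A}\}$. The sets $\{|U^i|>\ep\}$ are bounded. So, for $R$ large, each ball of radius $1/\delta$ meets at most one of the sets $a_i+\{|U^i|>\ep\}$. On such a ball, $U_0$ is within $J\ep$ of one of the translates $U^i(\cdot-a_i)$. Hence the data are locally $\delta$-symmetric and $\rho_0\ge\frac1{2A}$. They belong to $\cX_{A'}$, and Theorem \ref{th1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take the center of rotation as the origin. For $Q\in\mathcal G$ put $U_0^Q(x)=(\rho_0(Qx)-1,Q^{T}\bu_0(Qx))$. The average $U_*$ of $U_0^Q$ over $\mathcal G$ defines a symmetric pair. Each $Q\in\mathcal G$ is within $C/m$ of a symmetry of the data, and $\|U_0\|_{W^{1,\infty}}\le C$. Hence
\[
|U_0(x)-U_*(x)|\le\frac{C(1+|x|)}m\le Cm^{-1/2}\qquad(|x|\le\sqrt m).
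\]
If $|x|\ge\sqrt m$, the orbit of $x$ under the rotation by $2\pi/m$ contains at least $c\sqrt m$ points at mutual distance at least $2$. The Sobolev inequality on the unit disks about these points gives $c\sqrt m\,|U_0(x)|^2\le C\|U_0\|_{H^2}^2$. Thus $|U_0|$, and with it $|U_*|$, is at most $Cm^{-1/4}$ for $|x|\ge\sqrt m$.

Altogether $\|U_0-U_*\|_\infty\le Cm^{-1/4}$. This is at most $\delta$ for $m\ge m_0(A,\alpha,\gamma)$, and Theorem \ref{th1} applies.
\end{proof}

\end{document}
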